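\documentclass[12pt, a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\U}{{\mathfrak U}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Y}{{\mathfrak Y}}
\newcommand{\All}{{\mathfrak O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\var}[1]{\mathrm{var}( #1 )}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\Wrr}{\,\mathrm{wr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Wreath products generating product varieties]{Wreath Products of Arbitrary Groups \\ Which Generate the Product Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for the wreath product $A \Wr B$ of two arbitrary groups to generate the product variety $\var{A}\var{B}$. If $A$ satisfies a non-trivial law and is not nilpotent, the condition is that $B$ be discriminating. If $A$ is nilpotent, it is a weaker form of discrimination, governed by finitely many integers attached to $A$. This solves a problem posed by V.H.~Mikaelian in 2001, and removes all hypotheses from his classification for nilpotent $A$ of finite exponent and abelian $B$. We make the criterion explicit when $B$ is abelian, finite, or linear of infinite exponent.
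\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S intro}

\noindent
This paper determines when two groups $A$ and $B$ satisfy
\begin{equation}
\tag{$*$}
\label{main}
\var{A \Wr B} = \var{A} \var{B}.
\end{equation}
V.H.~Mikaelian \cite{M18} found the answer when $A$ is nilpotent of finite exponent and $B$ is abelian. Here nothing is assumed about either group. The Cartesian wreath product $A \Wr B$ and the direct one $A \Wrr B$ have the same laws, so the results apply to both.

Two definitions are needed. Throughout, $p$ denotes a prime or $0$. An element \emph{of order $0$} is one of infinite order, and no positive integer is divisible by $0$. We write $F_\infty(\U)$ for the free group of a variety $\U$ on $x_1,x_2,\ldots$

A word $w(x_1,\ldots,x_d)$, $d\ge1$, is \emph{Brunnian} if it reduces to the empty word whenever one of its $d$ variables is replaced by $1$. For a nilpotent group $A$, let $c_p$ be the largest $d$ such that some Brunnian word in $d$ variables has order $p$ in $F_\infty(\var A)$, and let $c_p=0$ if there is no such word. Only finitely many $c_p$ are non-zero, and the largest of them is the nilpotency class of $A$ (Lemma~\ref{L class}). If $A$ has finite exponent, then $c_0=0$, and for prime $p$ the number $c_p$ is the class of the Sylow $p$-subgroup of $A$.

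Now let $G=F_\infty(\var B)$. A finite set $S\subseteq G$ is \emph{falsified} by a homomorphism $G\to B$ whose kernel is disjoint from $S$. As in \cite{BNNN, HN}, the group $B$ is \emph{discriminating} if every finite subset of $G\setminus\{1\}$ can be falsified in $B$. Let $S_{p'}$ consist of those elements of $S$ which are central in $G$ and have finite order not divisible by $p$. Call $S$ \emph{$(p,d)$-admissible} if some homomorphism from the finite abelian group $\langle S_{p'}\rangle$ to a $d$-generator abelian group has kernel disjoint from $S_{p'}$. Call $B$ \emph{$(p,d)$-discriminating} if every $(p,d)$-admissible set can be falsified in $B$.

\begin{thm}
\label{T main}
For any groups $A$ and $B$, the equality \eqref{main} holds if and only if at least one of the following conditions is met:
\begin{enumerate}
\item[a)] $A$ satisfies no non-trivial law;
\item[b)] $B$ is discriminating;
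\item[c)] $A$ is nilpotent, and $B$ is $(p,c_p)$-discriminating for every $p$ with $c_p>0$.
\end{enumerate}
\end{thm}

A set of $d$ non-trivial elements is always $(p,d)$-admissible. Hence, for any fixed $p$, the group $B$ is discriminating exactly when it is $(p,d)$-discriminating for all $d$. Condition (c) thus relaxes (b), and it does so only on the central torsion of $G$.

For abelian $B$ the criterion takes the following form. Here $C_n$ is cyclic of order $n$, and $C_n^k$, $C_n^\infty$ are its finite and countable direct powers.

\begin{thm}
\label{T abelian}
Let $A$ be a non-trivial group satisfying a non-trivial law. Let $c$ be its nilpotency class, with $c=\infty$ if $A$ is not nilpotent. For an abelian group $B$, the equality \eqref{main} holds if and only if:
\begin{enumerate}
\item[a)] either $B$ has infinite exponent;
\item[b)] or $B$ has finite exponent $n$ and $C_d^c\times C_{n/d}^\infty$ embeds in $B$, where $d$ is the largest divisor of $n$ coprime to the orders of all torsion elements of $F_\infty(\var A)$.
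\end{enumerate}
\end{thm}

The main theorem of \cite{M18} is the special case of Theorem~\ref{T abelian} in which $A$ is nilpotent of finite exponent. We also obtain explicit criteria for finite $B$ and for linear $B$ of infinite exponent (Corollaries~\ref{C finite} and~\ref{C linear}). In general the separate numbers $c_p$ are needed: there are two finite nilpotent groups of the same class and exponent, and a group $B$, such that \eqref{main} holds for one of them and fails for the other (Example~\ref{E Burnside}).

\vskip2mm
The question goes back to G.~Higman \cite{Higman} and to B.H., H. and P.M.~Neumann \cite[\S5]{NNN}. The sufficiency of (b) is a theorem of G.~Baumslag and the Neumanns \cite{BNNN}. A.L.~Shmel'kin \cite{Shmelkin} determined which product varieties are generated by a finite group, and R.G.~Burns \cite{Burns} studied the critical groups of such varieties. Mikaelian classified the cases of \eqref{main} for abelian groups \cite{M01}, for sets of abelian groups \cite{M07}, for finite groups \cite{M17}, and then in the setting of \cite{M18}. His later paper \cite{Msub} compares the varieties generated by two wreath products, again of nilpotent groups of finite exponent by abelian groups. The problem for arbitrary groups is Problem~6.5 in \cite{M01} and Problem~1.1 in \cite{M02}. It is also posed in \cite{M01} for sets of groups, and our proof covers that version too.

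\vskip2mm
The main step, in Section~\ref{S marginal}, shows that \eqref{main} forces $A$ to be nilpotent unless (a) or (b) holds. Since $\var A$ need not be generated by finite groups, critical groups are not available. We instead turn \eqref{main} into an inclusion between generalized commutator subgroups in the sense of P.~Hall, and show that the inclusion persists as the laws of $A$ are repeatedly rewritten in wreath products. For nilpotent $A$, sufficiency rests on coprime action (Section~\ref{S coprime}) and necessity on ideals of the group algebra of $G$ (Section~\ref{S algebra}). For standard facts on varieties and on groups we refer to \cite{HN, Robinson}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifts of words and Brunnian words}
\label{S words}

In Sections \ref{S words}--\ref{S proof} we replace $A$ and $B$ by non-empty sets of groups $\X$ and $\Y$, and put
$$
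\U=\var\X,\qquad \V=\var\Y,\qquad G=F_\infty(\V).
$$
The equality \eqref{main} then means that the groups $A\Wr B$, with $A\in\X$ and $B\in\Y$, generate $\U\V$. A set can be falsified in $\Y$ if it can be falsified in some member of $\Y$. Condition (a) says that $\U$ is the variety $\All$ of all groups. In (c) the variety $\U$ is required to be nilpotent, and $c_p$ is computed in $F_\infty(\U)$.

Let $F$ be the absolutely free group on $x_1,x_2,\ldots$, and let $\U(H)$ be the verbal subgroup of a group $H$ corresponding to $\U$. The laws of $\U\V$ are the elements of $\U(\V(F))$.

\vskip2mm
Take a reduced word $w=x_{i_1}^{\varepsilon_1}\cdots x_{i_\ell}^{\varepsilon_\ell}$, $\varepsilon_j=\pm1$, and a homomorphism $\beta:F\to Q$. The \emph{label} $g_j$ of the $j$-th letter is the image under $\beta$ of the initial segment of $w$ of length $j-1$ if $\varepsilon_j=1$, and of length $j$ if $\varepsilon_j=-1$. The word
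$$
w^\beta=x_{i_1,g_1}^{\varepsilon_1}\cdots x_{i_\ell,g_\ell}^{\varepsilon_\ell}
$$
in new variables $x_{i,g}$ is a \emph{lift of $w$ over $Q$}. It is again reduced and of length $\ell$.

In $H\Wr Q$ we let $Q$ act on the base group by $(gfg^{-1})(t)=f(tg)$. Multiplying out gives, for $f_i\in H^Q$,
\begin{equation}
\label{lift}
\begin{gathered}
w\big(f_1\beta(x_1),f_2\beta(x_2),\ldots\big)=f\,\beta(w),\\
\text{where $f(t)$ is the value of $w^\beta$ at $x_{i,g}=f_i(tg)$.}
\end{gathered}
\end{equation}
For a fixed $t$, the finitely many elements $f_i(tg)$ involved can be prescribed arbitrarily, even with all $f_i$ of finite support. This proves the following familiar fact.

\begin{lem}
\label{L laws}
A word is a law of all the groups $A\Wr B$, $A\in\X$, $B\in\Y$, if and only if it is a law of $\V$ and all its lifts over the groups of $\Y$ are laws of $\U$.
\end{lem}

The next argument is due to Higman \cite{Higman}; see also \cite[Chapter~3]{HN}. If $\Delta$ is a subset of the basis of a relatively free group, $\rho_\Delta$ denotes the retraction which fixes $\Delta$ and sends the other basis elements to $1$.

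\begin{lem}
\label{L deletion}
Let $v\ne1$ be an element of a relatively free group. Then there is a finite subset $\Delta$ of the basis such that $\rho_\Delta(v)$ is non-trivial and is represented by a Brunnian word in the $|\Delta|$ letters of $\Delta$.
\end{lem}

\begin{proof}
Choose a minimal finite $\Delta$ with $\rho_\Delta(v)\neq1$, and a word $w$ in $\Delta$ representing $\rho_\Delta(v)$. Let $\delta_x$ denote deletion of the letter $x$. For each $x\in\Delta$ in turn, replace $w$ by $w\,\delta_x(w)^{-1}$. By minimality of $\Delta$, the element represented does not change. The new word is killed by $\delta_x$. Since deletions commute, it is also killed by every $\delta_y$ which killed the old word.
\end{proof}

\begin{lem}
\label{L class}
Let $\U$ be nilpotent of class exactly $c\geq1$. Then $\max_p c_p=c$. Moreover, $c_p>0$ if and only if $F_\infty(\U)$ has an element of order $p$, and this happens for only finitely many $p$.
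\end{lem}

\begin{proof}
Every non-constant monomial in the Magnus expansion of a Brunnian word in $d$ variables contains all these variables. So the word lies in $\gamma_d(F)$, and $c_p\le c$. Equality holds for some $p$, since a suitable power of the Brunnian word $[x_1,\ldots,x_c]$ has prime or infinite order.

Suppose $F_\infty(\U)$ has an element of order $p$. For prime $p$, Lemma~\ref{L deletion} gives $c_p>0$. For $p=0$, the word $x_1$ does. The converse is clear. Finally, if $p$ is prime and $c_p>0$, then $p$ divides the order of the finite torsion subgroup of $F_c(\U)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coprime action on groups of a nilpotent variety}
\label{S coprime}

The following lemma will give the sufficiency of condition (c). It takes the place of the bounds for critical groups in \cite{Burns} and \cite[Section~2]{M18}.

\begin{lem}
\label{L separation}
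Let $\U$ be nilpotent. Let $R$ be a normal subgroup of a free group $N$ such that $T=N/R$ is finite abelian of order not divisible by $p$. If $u\in R$ has order $p$ modulo $\U(R)$, then there is a subgroup $L$, $R\le L\le N$, such that $N/L$ is generated by $c_p$ elements and $u\notin\U(L)$.
\end{lem}

\begin{proof}
If $p=0$, replace $\U$ by the subvariety whose laws are the words of finite order in $F_\infty(\U)$. This preserves $c_0$ and the hypothesis on $u$, and can only enlarge $\U(L)$. So for $p=0$ we may assume that the free groups of $\U$ are torsion-free.

Let $q=p$ if $p>0$, and otherwise let $q$ be a prime not dividing $|T|$. The image of $u$ lies in a finitely generated retract of the $\U$-free group $R/\U(R)$. It therefore survives in a finite $q$-quotient. For $p>0$ this follows from the residual finiteness of finitely generated nilpotent groups. For $p=0$ it follows from Gruenberg's theorem that the torsion-free ones are residually finite $q$-groups \cite[5.2.21]{Robinson}.

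The kernel of this quotient of $R$ has finitely many conjugates in $N$. Let $J$ be their intersection. Then $u\notin J$, the group $H=R/J$ is a finite $q$-group in $\U$, and $N/J=H\rtimes T$ by the Schur--Zassenhaus theorem. Consider the $T$-invariant set
$$
\Omega=\{h\in H \mid T/C_T(h)\text{ is cyclic}\}.
$$
It generates $H$. Indeed, $H/\Phi(H)$ is a sum of irreducible $T$-modules, $T$ acts on each of them through a cyclic quotient, and under coprime action fixed points in $H/\Phi(H)$ lift to fixed points in $H$.

Let $P$ be the $\U$-free group with basis $\Omega$, on which $T$ acts by permuting the basis. Then $P\rtimes T$ maps onto $H\rtimes T$. Since $N$ is free, the map $N\to H\rtimes T$ lifts to $\sigma:N\to P\rtimes T$. We have $\sigma(R)\le P$, so $v=\sigma(u)$ is an element of $P$ of order $p$. Choose $\Delta\subseteq\Omega$ for $v$ by Lemma~\ref{L deletion}. The element $\rho_\Delta(v)$ also has order $p$, and hence $|\Delta|\le c_p$.

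Put $K=\bigcap_{h\in\Delta}C_T(h)$, and let $L$ be the preimage of $K$ in $N$. The group $N/L\cong T/K$ embeds in a product of $|\Delta|$ cyclic groups, so it is generated by $c_p$ elements. The set $\Delta_1$ of fixed points of $K$ in $\Omega$ is $T$-invariant and contains $\Delta$. Thus $\rho_{\Delta_1}$ extends to a homomorphism $\rho:P\rtimes T\to P_1\rtimes T$, where $P_1=\langle\Delta_1\rangle\le P$, and $\rho(v)\ne1$. Now $\rho\sigma(L)\le P_1\times K$. Projecting to $P_1\in\U$, we get a homomorphism of $L$ which does not kill $u$. Therefore $u\notin\U(L)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Marginal subgroups and the non-nilpotent case}
\label{S marginal}

Both necessity arguments start from the same consequence of \eqref{main}. Let $E$ be the free group on $x_1,x_2,\ldots,y_1,y_2,\ldots$ Map it onto $G$ by sending each $x_i$ to the free generator $x_i$ and each $y_i$ to $1$, and let $R$ be the kernel. For $s\in G$, let $Q_s$ be the normal closure of $s$ in $G$, and let $N_s$ be the preimage of $Q_s$ in $E$. This notation is kept in the next section.

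\begin{lem}
\label{L intersection}
Suppose that \eqref{main} holds, and that a finite set $S\subseteq G\setminus\{1\}$ cannot be falsified in $\Y$. Then $\bigcap_{s\in S}\U(N_s)=\U(R)$.
\end{lem}

\begin{proof}
First, $\V\ne\All$. Otherwise $G=F$, and the non-trivial normal subgroups $Q_s$ have a common element $w\neq1$. Some homomorphism to a group of $\Y$ does not kill $w$, and it would falsify $S$.

Let $\hat F=F*F(z_1,z_2,\ldots)$. By the Kurosh subgroup theorem, $F$ is a free factor of the subgroup $\V(\hat F)F$. Take a basis of a complementary free factor. Multiplying its members by elements of $F$, we may assume that they lie in $\V(\hat F)$. The basis is infinite, because the elements of $\V(\hat F)\ne1$ involve infinitely many of the $z_i$. Calling its members $y_1,y_2,\ldots$, we identify $E$ with $\V(\hat F)F$ and $R$ with $\V(\hat F)$.

Take any homomorphism $\psi:\hat F\to A\Wr B$ with $A\in\X$, $B\in\Y$. Its composite with the projection to $B$ kills $R$. The induced homomorphism $G=E/R\to B$ kills some $s\in S$. So $\psi$ maps $N_s$ into the base group, and $\psi(\U(N_s))=1$. Thus $\bigcap_s\U(N_s)$ consists of laws of all the groups $A\Wr B$, and by \eqref{main} it lies in $\U(\V(\hat F))=\U(R)$. The reverse inclusion is clear.
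\end{proof}

Let $W$ be a set of words, and let $M$ be a normal subgroup of a group $H$. Define $D_W(M)$ to be the subgroup generated by all the elements
$$
w(a_1',a_2',\ldots)\,w(a_1,a_2,\ldots)^{-1},
\qquad w\in W,\quad a_i\in H,\quad a_i'\in Ma_i.
$$
Thus $D_W(M)=1$ means that $M$ lies in P.~Hall's marginal subgroup for $W$ (see \cite[Section~2.3]{Robinson}). Put also $\kappa(M)=[M,H]$. The following properties are immediate.
\begin{enumerate}
\item[i)] $D_W(M)$ and $\kappa(M)$ are normal in $H$, lie in $M$, and increase with $M$.
\item[ii)] The operators $D_W$ and $\kappa$ commute with epimorphisms of the ambient group $H$.
\item[iii)] $D_W(M)$ lies in the verbal subgroup $W(H)$.
\item[iv)] If some variable occurs exactly once in some word of $W$, then $D_W(M)=M$.
\end{enumerate}

Let $W^Q$ be the set of all lifts over $Q$ of the words of $W$. Repeated lifting leads to the situation of (iv). This is a form of the well-known fact that iterated wreath products of non-trivial groups have no common law.

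\begin{lem}
\label{L split}
Suppose $W$ contains a reduced word of length $\ell>0$. After $\ell$ successive liftings of $W$ over any non-trivial groups, the resulting set contains a word of length $\ell$ with no repeated variable.
\end{lem}

\begin{proof}
Lifting preserves length and does not decrease the number of distinct variables. So it suffices to show that a reduced word with a repeated variable has a lift over $Q\ne1$ with more variables.

Choose two occurrences of one variable at the least possible distance. They bound a subword $x^\varepsilon u x^\delta$, where $u$ does not involve $x$ and has no repeated variable. Take $1\ne g\in Q$. If $\varepsilon=\delta$, put $\beta(x)=g$. If $\varepsilon=-\delta$, then $u$ is non-empty, and we put $\beta(y)=g$ for one variable $y$ of $u$. Send all other variables to $1$. In both cases the two occurrences of $x$ receive different labels.
\end{proof}

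We write $M^{(\Gamma)}$ for the group of finitely supported functions $\Gamma\to M$.

\begin{lem}
\label{L wreath}
Let $M$ be normal in $H$, and let $Q$ be a subgroup of a group $\Gamma$. Then
$$
\big(\kappa D_{W^Q}(M)\big)^{(\Gamma)}\;\le\; D_W\big(M^{(\Gamma)}\big)\;\le\;\big(D_{W^Q}(M)\big)^{(\Gamma)},
$$
where the middle term is computed in the subgroup $H^{(\Gamma)}Q$ of $H\Wrr\Gamma$, and the operators in the outer terms are computed in $H$.
\end{lem}

\begin{proof}
Two tuples in $H^{(\Gamma)}Q$ which are congruent modulo $M^{(\Gamma)}$ have the form $(f_i\beta(x_i))$ and $(f_i'\beta(x_i))$, where $\beta:F\to Q$ and $f_i'(t)\in Mf_i(t)$ for all $t$. By \eqref{lift}, the projection of $D_W(M^{(\Gamma)})$ to each coordinate is exactly $D_{W^Q}(M)$. This gives the second inclusion. The first follows by taking commutators of the normal subgroup $D_W(M^{(\Gamma)})$ with the coordinate copies of $H$.
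\end{proof}

Say that $W$ \emph{dominates} the sets $W_1,\ldots,W_k$ if there is a finite composite $\Theta$ of the operators $\kappa,D_{W_1},\ldots,D_{W_k}$, repetitions allowed, such that
$$
\Theta(M)\le D_W(M)
$$
for every normal subgroup $M$ of every countable group.

\begin{lem}
\label{L domination}
If $W$ dominates $W_1,\ldots,W_k$, and $Q$ is a countable group, then $W^Q$ dominates $W_1^Q,\ldots,W_k^Q$.
\end{lem}

\begin{proof}
Obtain $\Theta'$ from $\Theta$ by replacing each factor $D_{W_i}$ with $\kappa D_{W_i^Q}$. In $H\Wrr Q$ we have $\kappa(M)^{(Q)}\le\kappa(M^{(Q)})$. Together with (i) and Lemma~\ref{L wreath}, this gives
$$
\Theta'(M)^{(Q)}\le\Theta\big(M^{(Q)}\big)\le D_W\big(M^{(Q)}\big)\le \big(D_{W^Q}(M)\big)^{(Q)}.
$$
Hence $\Theta'(M)\le D_{W^Q}(M)$.
\end{proof}

\begin{lem}
\label{L nilpotent}
If \eqref{main} holds, $\U\ne\All$, and $\Y$ is not discriminating, then $\U$ is nilpotent.
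\end{lem}

\begin{proof}
Choose non-trivial $s_1,\ldots,s_k\in G$ forming a set which cannot be falsified in $\Y$. Write $Q_i=Q_{s_i}$ and $N_i=N_{s_i}$. Let $W$ be the set of all laws of $\U$, and put
$$
\Theta=\kappa D_{W^{Q_k}}\cdots\kappa D_{W^{Q_1}}.
$$

{\it Step 1: $\Theta(H)=1$ for every countable $H\in\U$.}
Map $E$ onto $H\Wrr G$, sending the $x_i$ to the free generators of $G$, and the $y_i$ to generators of one coordinate copy of $H$. The image of $R$ is $H^{(G)}$, and that of $N_i$ is $H^{(G)}Q_i$. Define normal subgroups of $E$ and of $H$ by
$$
M_0=R,\quad M_i=M_{i-1}\cap\U(N_i),\qquad H_0=H,\quad H_i=\kappa D_{W^{Q_i}}(H_{i-1}).
$$
By (i) and (iii), $M_i$ contains the subgroup $D_W(M_{i-1})$ computed in $N_i$. It follows by induction, using (ii) and Lemma~\ref{L wreath}, that the image of $M_i$ contains $H_i^{(G)}$. But $M_k=\U(R)$ by Lemma~\ref{L intersection}, and this subgroup has trivial image because $H^{(G)}\in\U$. So $\Theta(H)=H_k=1$.

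\vskip1mm
{\it Step 2: $W$ dominates $W^{Q_1},\ldots,W^{Q_k}$.}
Let $M$ be normal in a countable group $H$, which need not lie in $\U$. We show that $\Theta(M)\le D_W(M)$. By (ii) we may assume $D_W(M)=1$. Put
$$
\tilde H=\{(a,a')\in H\times H\mid Ma=Ma'\},\qquad \tilde M=M\times1.
$$
The assumption says that all values of $W$ in $\tilde H$ lie in the diagonal. Hence $\U(\tilde H)\cap\tilde M=1$. By Step~1 applied to $\tilde H/\U(\tilde H)$, together with (i) and (ii), we have $\Theta(\tilde M)\le\U(\tilde H)\cap\tilde M=1$. The first projection maps $\tilde H$ onto $H$ and $\tilde M$ onto $M$, so $\Theta(M)=1$.

\vskip1mm
{\it Step 3: iteration.}
For a sequence $\alpha=(i_1,\ldots,i_r)$ in $\{1,\ldots,k\}$, let $W_\alpha$ be obtained from $W$ by lifting successively over $Q_{i_1},\ldots,Q_{i_r}$. By Step~2 and $r$ applications of Lemma~\ref{L domination},
\begin{equation}
\label{tree}
W_\alpha \text{ dominates } W_{(1,\alpha)},\ldots,W_{(k,\alpha)}.
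\end{equation}
Let $\ell$ be the length of a non-trivial law of $\U$. We claim that for every $\alpha$ of length $r\le\ell$ there is an integer $n$ such that $\kappa^n(M)\le D_{W_\alpha}(M)$ for all normal subgroups $M$ of countable groups.

For $r=\ell$ this holds with $n=0$, by Lemma~\ref{L split} and (iv). Suppose it holds for the sequences of length $r+1$. By (i), every composite of $\kappa$ and the operators $D_{W_{(i,\alpha)}}$ is then bounded below by a power of $\kappa$. So \eqref{tree} gives the claim for $\alpha$.

Now take the empty sequence and $M=H=F_\infty(\U)$. We obtain $\gamma_{n+1}(H)\le D_W(H)\le\U(H)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multilinear words and ideals of the group algebra}
\label{S algebra}

In this section $\U$ is nilpotent, $p$ is fixed, and $d=c_p>0$. Given a $(p,d)$-admissible set $S$, we construct an element of $\bigcap_{s\in S}\U(N_s)$ outside $\U(R)$.

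\begin{lem}
\label{L multilinear}
There is a word $w(x_1,\ldots,x_d)$ of order $p$ in $F_\infty(\U)$ which, on every group of $\U$, takes central values and is a homomorphism in each variable.
\end{lem}

\begin{proof}
Take a Brunnian word $w$ in $d$ variables of order $p$. Consider the words
\begin{equation}
\label{defects}
[w,x_{d+1}]\quad\text{and}\quad
w(\ldots,x_ix_{d+1},\ldots)\,w(\ldots,x_{d+1},\ldots)^{-1}w^{-1},
\end{equation}
where $1\le i\le d$ and the substitutions are made in the $i$-th place. They are Brunnian in $d+1$ variables.

If $p>0$, they have $p$-power order in the nilpotent group $F_\infty(\U)$. By maximality of $d$, none of their powers has order $p$. So they are laws of $\U$, as required.

If $p=0$, maximality of $d$ shows that they lie in the finite torsion subgroup $H_0$ of $H=F_{d+1}(\U)$. Let $Z/H_0$ be the centre of $H/H_0$. Applying endomorphisms of $H$ to the first word of \eqref{defects}, we see that all values of $w$ in $H$ lie in $Z$. Each free generator of $H$ has at most $|H_0|$ conjugates under $Z$, so the centre of $H$ has finite index $e$ in $Z$. By transfer \cite[10.1.3]{Robinson}, $z\mapsto z^e$ is a homomorphism from $Z$ to the centre of $H$. Then so is $z\mapsto z^{e|H_0|}$, and it kills $H_0$. Hence the words \eqref{defects} formed with $w^{e|H_0|}$ in place of $w$ are trivial in $H$, that is, they are laws of $\U$.
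\end{proof}

Let $\F$ be the prime field of characteristic $p$, and let $I_s$ be the kernel of the natural map $\F G\to\F[G/Q_s]$. The next lemma separates finite from infinite normal subgroups, as in Connell's theorem on prime group rings \cite{Connell}. This is the reason why central torsion enters the criterion.

\begin{lem}
\label{L ideals}
If $S$ is $(p,d)$-admissible, there are non-zero $\alpha_1,\ldots,\alpha_d\in\F G$ such that each ideal $I_s$, $s\in S$, contains one of them.
\end{lem}

\begin{proof}
We first note that if $Q_s$ is finite, then $s$ is central and of finite order. Indeed, $s^{x_i}=s^{x_j}$ for two distinct generators not occurring in a word representing $s$. Substituting $1$ for $x_j$ and an arbitrary element for $x_i$ shows that $s$ is central.

Let $T$ be the finite group generated by the central elements of finite order in $S$, and let $\overline\F$ be the algebraic closure of $\F$. The order of $\langle S_{p'}\rangle$ is not divisible by $p$. So by admissibility there are characters $\chi_1,\ldots,\chi_d:\langle S_{p'}\rangle\to\overline\F^{\,\times}$ whose common kernel is disjoint from $S_{p'}$. They extend to $T$, because $\overline\F^{\,\times}$ is divisible. The sets
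$$
S_j=S\setminus\{s\in S_{p'}\mid\chi_j(s)=1\},\qquad j=1,\ldots,d,
$$
cover $S$. It suffices to prove that $\bigcap_{s\in S_j}I_s\ne0$ for each $j$, and for this we may extend scalars to $\overline\F$.

Start with $\alpha=\sum_{t\in T}\chi_j(t)\,t\neq0$. For $s\in S_j\cap T$, this is a multiple of $\sum_{t\in\langle s\rangle}\chi_j(t)\,t$. The coefficients of the latter element add up to $0$, since either $\chi_j(s)\ne1$, or $\chi_j(s)=1$ and $p$ divides the order of $s$. So $\alpha\in I_s$.

Now treat the elements $s\in S_j\setminus T$ one at a time. The group $Q_s$ is infinite, while $\alpha$ has finite non-empty support. Hence $\alpha(g-1)\ne0$ for some $g\in Q_s$. Replace $\alpha$ by this element, which lies in $I_s$ and in all the ideals treated before.
\end{proof}

\begin{lem}
\label{L necessity}
If \eqref{main} holds, then $\Y$ is $(p,d)$-discriminating.
\end{lem}

\begin{proof}
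Suppose that a $(p,d)$-admissible set $S$ cannot be falsified in $\Y$. Admissibility implies $1\notin S$. Take $w$ and $\alpha_1,\ldots,\alpha_d$ from the last two lemmas. After multiplying $\alpha_j$ by a group element and a scalar, we can write $\alpha_j=\sum_g n_{j,g}\,g$ with integers $n_{j,g}$, almost all zero, such that $n_{j,1}$ is non-zero in $\F$. Choose a preimage $\hat g\in F\le E$ of each $g\in G$, and put
$$
a_j=\prod_g \hat g\,y_j^{\,n_{j,g}}\hat g^{-1}\in R,\qquad v=w(a_1,\ldots,a_d),
$$
the factors of $a_j$ being taken in any order.

Let $s\in S$, and choose $j$ with $\alpha_j\in I_s$. The sum of the $n_{j,g}$ over each coset of $Q_s$ is zero in $\F$. The elements $\hat gy_j\hat g^{-1}$ with $g$ in one such coset are conjugate in $N_s$. Therefore $a_j\in[N_s,N_s]N_s^p$, where $N_s^0=1$. On $N_s/\U(N_s)$ the word $w$ is a homomorphism in its $j$-th variable, with central values satisfying $w^p=1$. It follows that $v\in\U(N_s)$. As $s$ was arbitrary, Lemma~\ref{L intersection} gives $v\in\U(R)$.

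On the other hand, let $P$ be the $\U$-free group on $z_1,z_2,\ldots$ Map $E$ to $P\Wrr G$, sending $x_i$ to $x_i\in G$, and $y_j$ to the function with value $z_j$ at $1$ and trivial elsewhere. Then $R$ goes into the base group, so $\U(R)$ is killed. But the image of $v$ is a function whose value at $1$ is
$$
w(z_1^{n_{1,1}},\ldots,z_d^{n_{d,1}})=w(z_1,\ldots,z_d)^{n_{1,1}\cdots n_{d,1}}\ne1.
$$
This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem~\ref{T main}}
\label{S proof}

We prove the theorem for sets of groups, as explained in Section~\ref{S words}. The sufficiency part extends the argument of \cite{BNNN}, which is the case $K=1$ below.

\begin{proof}[Proof of Theorem~\ref{T main}]
Suppose that \eqref{main} holds, while (a) and (b) fail. Then $\U$ is nilpotent by Lemma~\ref{L nilpotent}, and (c) holds by Lemma~\ref{L necessity}.

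Conversely, under (a) both sides of \eqref{main} equal $\All$. Assume (b) or (c). All the groups $A\Wr B$ lie in $\U\V$, so we must show that a common law $u$ of these groups is a law of $\U\V$. Put now $R=\V(F)$. Then $u\in R$, and we suppose for a contradiction that $u\notin\U(R)$. Under (c), we replace $u$ by a power so that its order modulo $\U(R)$ is some $p$, prime or $0$. Then $c_p>0$ by Lemma~\ref{L class}.

Let $g_1,\ldots,g_\ell$ be the labels of the letters of $u$ for the natural map $F\to G$, and put $S=\{g_i^{-1}g_j\mid 1\le i,j\le\ell\}$. We claim that $G$ has a normal subgroup $K=L/R$ such that
\begin{equation}
\label{choice}
u\notin\U(L),\quad\text{and $S\setminus K$ can be falsified in $\Y$.}
\end{equation}
Under (b), take $K=1$. Under (c), apply Lemma~\ref{L separation} to the preimage $N$ in $F$ of the finite central subgroup $T=\langle S_{p'}\rangle$. It gives $K=L/R\le T$ such that $u\notin\U(L)$ and $T/K$ is generated by $c_p$ elements. The map $T\to T/K$ shows that $S\setminus K$ is $(p,c_p)$-admissible, so \eqref{choice} holds.

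Let $\gamma:F\to G/K$ be the natural map. By the Kaloujnine--Krasner theorem \cite{KK}, the group $F/\U(L)$ embeds in $(L/\U(L))\Wr(G/K)$, compatibly with the projections to $G/K$. The image of $u$ is a non-trivial element of the base group. So by \eqref{lift} the lift $u^\gamma$ is not a law of $\U$.

Let $\varphi:G\to B$, $B\in\Y$, falsify $S\setminus K$, and let $\beta:F\to B$ be the composite of the natural map with $\varphi$. If $\varphi(g_i)=\varphi(g_j)$, then $g_iK=g_jK$. Thus $u^\gamma$ is obtained from $u^\beta$ by identifying and renaming variables. Hence $u^\beta$ is not a law of $\U$ either, contrary to Lemma~\ref{L laws}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the earlier criteria}
\label{S comparison}

We return to single groups. The equality \eqref{main} always holds if $A$ is trivial or satisfies no non-trivial law. \emph{For the rest of the paper we exclude these two cases.} By Theorem~\ref{T main}, the equality \eqref{main} then implies that $B$ is $(p,1)$-discriminating for some $p$.

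\begin{proof}[Proof of Theorem~\ref{T abelian}]
If $B$ has infinite exponent, then $G$ is free abelian. A finite subset of $G\setminus\{1\}$ can be falsified in $\Z$, and hence in every sufficiently large cyclic group. So $B$ is discriminating.

Let $B$ have exponent $n$, so that $G=C_n^\infty$. Write $n_p$ for the $p$-part of $n$, with $n_0=1$. We claim that $B$ is $(p,e)$-discriminating if and only if it contains a copy of
$$
B_{p,e}=C_{n/n_p}^{\,e}\times C_{n_p}^\infty.
$$
The non-trivial elements of a subgroup $C_{n/n_p}^{\,e}\times C_{n_p}^r$ of $G$ form a $(p,e)$-admissible set. So a $(p,e)$-discriminating group $B$ contains such a subgroup for every $r$. Being a direct product of cyclic groups, it then contains $B_{p,e}$. Conversely, let $S$ be $(p,e)$-admissible. The homomorphism in the definition can be taken with values in $C_{n/n_p}^{\,e}$, and it extends to the factor $C_{n/n_p}^\infty$ of $G$. Together with the identity map of the factor $C_{n_p}^\infty$, it falsifies $S$ in $B_{p,e}$. This proves the claim.

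In particular, $B$ is discriminating if and only if it contains $C_n^\infty$. This settles the case $c=\infty$. For nilpotent $A$, we need $B_{p,c_p}$ to embed in $B$ whenever $c_p>0$. For a prime $q$ dividing $n$, this requires infinitely many factors $C_{n_q}$ if $c_q>0$, and $\max_p c_p$ such factors otherwise. Lemma~\ref{L class} completes the proof.
\end{proof}

If $A$ has finite exponent $m$, the number $d$ in Theorem~\ref{T abelian} is the largest divisor of $n$ coprime to $m$. For nilpotent $A$ we thus recover \cite[Theorem~1.1]{M18}. The case $c=1$ is \cite[Theorem~6.1]{M01}.

To compare with the results on finite groups we need one more lemma.

\begin{lem}
\label{L index}
Let $B$ be $(p,1)$-discriminating for some $p$, and let $B_0$ be a subgroup of finite index in $B$. Then every law of $B_0$ which lies in $[F,F]$ is a law of $B$.
\end{lem}

\begin{proof}
Suppose $w(x_1,\ldots,x_j)\in[F,F]$ is a law of $B_0$ which is non-trivial in $G$, with $j$ minimal. Then $j\ge2$, and $w$ becomes trivial in $G$ when any variable is deleted. If $w$ is central of finite order in $G$, replace it by a power of prime order $q$.

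Let $m=|B:B_0|$, take $h\ge j$, and put $r=mh+1$. For an $(h+1)$-element set $J\subseteq\{1,\ldots,r\}$ with least element $a$, define
$$
S_J=\{\,w(x_a^{-1}x_{b_1},\ldots,x_a^{-1}x_{b_j})\mid a<b_1<\cdots<b_j,\ b_i\in J\,\}\subseteq G.
$$
All these elements are images of $w$ under automorphisms of $G$. Every homomorphism $G\to B$ sends some $h+1$ of $x_1,\ldots,x_r$ into one left coset of $B_0$, and so kills some $S_J$ entirely. It is therefore enough, for a contradiction, to find a $(p,1)$-admissible set meeting every $S_J$.

If $w$ is not central of finite order, $\bigcup_J S_J$ is such a set. Otherwise this union generates an elementary abelian $q$-group $T$. The $\binom hj$ elements listed in $S_J$ are linearly independent, since the retraction onto $x_{b_1},\ldots,x_{b_j}$ kills all of them except the one with these indices. So the proportion of homomorphisms $\chi:T\to C_q$ which kill some $S_J$ entirely is at most $2^{mh+1}q^{-\binom hj}$. As $j\ge2$, this is less than $1$ for large $h$. For a remaining $\chi$, the set $(\bigcup_J S_J)\setminus\ker\chi$ is as required.
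\end{proof}

\begin{cor}
\label{C finite}
Let $B$ be a finite group of exponent $n>1$. Then \eqref{main} holds if and only if $A$ is nilpotent, say of class $c$, the group $B$ is abelian and contains $C_n^c$, and $F_\infty(\var A)$ has no element of prime order dividing $n$.
\end{cor}

\begin{proof}
If \eqref{main} holds, Lemma~\ref{L index} with $B_0=1$ shows that $B$ is abelian. Now apply Theorem~\ref{T abelian}.
\end{proof}

For finite $A$ this is the main theorem of \cite{M17}. We also get a converse to the theorem of Baumslag and the Neumanns.

\begin{cor}
\label{C converse}
Suppose that $A$ is not nilpotent, or that the centre of $B$ is torsion-free. Then \eqref{main} holds if and only if $B$ is discriminating.
\end{cor}

\begin{proof}
The first case is immediate from Theorem~\ref{T main}. If $s$ is central of finite order in $G$, then all values of the word $s$ in $B$ are central of finite order. In the second case this forces $s=1$. So every finite subset of $G\setminus\{1\}$ is admissible, and (c) implies (b).
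\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and examples}
\label{S examples}

For a linear group $B$ over a field, let $B^\circ$ be the intersection of $B$ with the identity component of its Zariski closure. The next result applies, for instance, to all infinite polycyclic groups.

\begin{cor}
\label{C linear}
Let $B$ be a linear group of infinite exponent. Then \eqref{main} holds if and only if $\var B=\var{B^\circ}$.
\end{cor}

\begin{proof}
The subgroup $B^\circ$ has finite index in $B$, and hence infinite exponent. So all its laws lie in $[F,F]$, and necessity follows from Lemma~\ref{L index}. Conversely, suppose $\var B=\var{B^\circ}$. A word in $r$ variables which is non-trivial in $G$ vanishes on a proper closed subset of $(B^\circ)^r$. This space is irreducible, so finitely many such subsets do not cover it. Hence $B$ is discriminating.
\end{proof}

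\begin{ex}
The torsion which matters is that of $F_\infty(\var A)$, not that of $A$. Let $D$ be dihedral of order $8$, and let $B=C_2^k$ with $1\le k<\infty$. For $A=\Z\times D$ the word $[x_1,x_2]$ has order $2$ in $F_\infty(\var A)$, so \eqref{main} fails for every $k$. The group $A=\mathrm{UT}_3(\Z)\times D$ generates the variety of all groups of class at most $2$, whose free groups are torsion-free. For this group, \eqref{main} holds exactly when $k\ge2$.
\end{ex}

\begin{ex}
Condition (c) can hold without (b) for non-abelian $B$. Let $q$ be an odd prime, let $Y$ be the central product of countably many copies of $\mathrm{UT}_3(\F_q)$, and let $B=Y^r$, $r\geq1$. Then \emph{$B$ is $(p,d)$-discriminating if and only if $p\ne q$ and $d\le r$.}

Indeed, the centre of $G$ is the infinite elementary abelian group $[G,G]$. If $p=q$ or $d>r$, the non-trivial elements of a subgroup of order $q^{r+1}$ in $[G,G]$ form an admissible set. It cannot be falsified, since $[B,B]$ has order $q^r$.

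Now let $p\ne q$ and $d\le r$, and let $S$ be admissible. It lies in a finite retract $H=\langle x_1,\ldots,x_m\rangle$ of $G$. There are homomorphisms $\chi_1,\ldots,\chi_r:[H,H]\to C_q$ whose common kernel is disjoint from $S$. Each $H/\ker\chi_i$ has exponent $q$ and derived subgroup of order at most $q$. It is thus elementary abelian or the direct product of an extraspecial and an elementary abelian group, so it embeds in $Y$. The resulting map $G\to H\to Y^r$ falsifies $S$.

Consequently \eqref{main} holds for this $B$ if and only if $A$ is nilpotent of class at most $r$ and $F_\infty(\var A)$ has no element of order $q$.
\end{ex}

In \cite{M18} the answer depends on $A$ only through its class and exponent. Our last example shows that this is no longer so for arbitrary $B$.

\begin{ex}
\label{E Burnside}
The groups $A_1=\mathrm{UT}_3(\F_3)\times C_5$ and $A_2=C_3\times\mathrm{UT}_3(\F_5)$ both have class $2$ and exponent $15$. Their pairs $(c_3,c_5)$ are $(2,1)$ and $(1,2)$. We construct a group $B$ which is $(3,2)$- and $(5,1)$-discriminating, but not $(5,2)$-discriminating. By Theorem~\ref{T main}, \emph{the equality \eqref{main} then holds for $A_1$ and $B$, and fails for $A_2$ and $B$.}

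Fix a sufficiently large odd multiple $n$ of $15$. We use the following facts about free Burnside groups; see \cite[\S\S19, 31]{Olshanskii} and also \cite{AA}. The free group $F_m$ of finite rank $m\ge2$ has a subset $\mathcal E$ such that every element of $F_m/F_m^n$ is conjugate to a power of an element of $\mathcal E$, and $F_m^n/[F_m^n,F_m]$ is free abelian with basis $\{a^n\mid a\in\mathcal E\}$.

Let $\V$ be defined by the laws $[x^n,y]$ and $x^{15n}$, and put $G=F_\infty(\V)$, $T=G^n$. Call a subgroup $\langle g^n\rangle$ of order $15$ a \emph{block}. By the facts quoted, $F_m(\V)^n$ is the direct product of the blocks $\langle a^n\rangle$, $a\in\mathcal E$. Every element of $F_m(\V)$ is conjugate to some $a^kz$ with $z\in F_m(\V)^n$. Since $15$ divides $n$, its $n$-th power is $a^{kn}$. Passing to the union over $m$, we see that $T$ is the direct product of all the blocks, and that each $n$-th power in $G$ lies in a block.

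List as $S_1,S_2,\ldots$ the subsets of $G$ which are $(3,2)$- or $(5,1)$-admissible. Split the basis of $G$ into infinite sets $X_1,X_2,\ldots$, and choose isomorphisms $\iota_j:G\to\langle X_j\rangle$. The subgroups $T_j=\iota_j(T)=T\cap\langle X_j\rangle$ are products of pairwise disjoint families of blocks.

Fix subgroups $Z_3\cong C_3$ and $Z_5\cong C_5^2$ in $Z=C_3^\infty\times C_5^\infty$. Define $\lambda:T\to Z$ to be trivial on the blocks outside all the $T_j$, and as follows on $T_j$. If $S_j$ is $(3,2)$-admissible, let $\lambda$ be injective on the $3$-component of $T_j$ and map its $5$-component into $Z_5$. Otherwise let $\lambda$ be injective on the $5$-component and map the $3$-component into $Z_3$. By admissibility, in either case we can arrange that $\ker\lambda$ is disjoint from $\iota_j(S_j)$.

Put $B=G/\ker\lambda$. The map $G\to B$ induced by $\iota_j$ falsifies $S_j$. Every non-trivial element of $G$ lies in some $S_j$, so $\var B=\V$. Thus $B$ is $(3,2)$- and $(5,1)$-discriminating. Identify $T/\ker\lambda$ with a subgroup of $Z$. Then every $n$-th power in $B$ has its $5$-part in $Z_5$ or its $3$-part in $Z_3$.

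For $i=1,\ldots,6$, let $u_i$ and $v_i$ be the $3$-part and the $5$-part of $x_i^n\in G$. These elements generate a central subgroup $T_0\cong C_{15}^6$. Map $\langle u_1,\ldots,u_6\rangle$ onto $C_3^2$, sending $u_1,u_2,u_3$ to the first generator and $u_4,u_5,u_6$ to the second, and let $K$ be the kernel. The set $T_0\setminus K$ is $(5,2)$-admissible.

Suppose $\varphi:G\to B$ falsifies this set. Then $\varphi$ is injective on $\langle v_1,\ldots,v_6\rangle$, so at most two of the $\varphi(v_i)$ lie in $Z_5$. Hence there are $i\le3<j$ with $\varphi(u_i),\varphi(u_j)\in Z_3$. But $\langle u_i,u_j\rangle\cong C_3^2$ meets $K$ trivially, so $\varphi$ is injective on it. This contradiction shows that $B$ is not $(5,2)$-discriminating.
\end{ex}

\begin{thebibliography}{88}

\bibitem{AA}
S.I.~Adian, V.S.~Atabekyan,
\textit{Central extensions of free periodic groups},
Sb. Math. 209 (2018), no.~12; arXiv:1811.07167.

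\bibitem{BNNN}
G.~Baumslag, B.H.~Neumann, H.~Neumann, P.M.~Neumann,
\textit{On varieties generated by a finitely generated group},
Math. Z. 86 (1964), 93--122.

\bibitem{Burns}
R.G.~Burns,
\textit{Verbal wreath products and certain product varieties of groups},
J. Austral. Math. Soc. 7 (1967), 356--374.

\bibitem{Connell}
I.G.~Connell,
\textit{On the group ring},
Canad. J. Math. 15 (1963), 650--685.

\bibitem{Higman}
G.~Higman,
\textit{Some remarks on varieties of groups},
Quart. J. Math. Oxford (2) 10 (1959), 165--178.

\bibitem{KK}
L.~Kaloujnine, M.~Krasner,
\textit{Produit complet des groupes de permutations et probl\`eme d'extension de groupes, III},
Acta Sci. Math. Szeged 14 (1951), 69--82.

\bibitem{M01}
V.H.~Mikaelian,
\textit{On varieties of groups generated by wreath products of abelian groups},
Contemp. Math. 273, Amer. Math. Soc., 2001, 223--238; arXiv:1801.01977.

\bibitem{M02}
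V.H.~Mikaelian,
\textit{Two problems on varieties of groups generated by wreath products},
Int. J. Math. Math. Sci. 31 (2002), no.~2, 65--75.

\bibitem{M07}
V.H.~Mikaelian,
\textit{Metabelian varieties of groups and wreath products of abelian groups},
J. Algebra 313 (2007), 455--485.

\bibitem{M17}
V.H.~Mikaelian,
\textit{The criterion of Shmel'kin and varieties generated by wreath products of finite groups},
Algebra i Logika 56 (2017), no.~2, 164--175; arXiv:1503.08474.

\bibitem{M18}
V.H.~Mikaelian,
\textit{A classification theorem for varieties generated by wreath products of groups},
arXiv:1607.02464. Published as \textit{On the classification of varieties generated by wreath products of groups},
Izv. Math. 82 (2018), no.~5, 1006--1018.

\bibitem{Msub}
V.H.~Mikaelian,
\textit{Subvariety structures in certain product varieties of groups},
J. Group Theory 21 (2018); arXiv:1803.08331.

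\bibitem{NNN}
B.H.~Neumann, H.~Neumann, P.M.~Neumann,
\textit{Wreath products and varieties of groups},
Math. Z. 80 (1962), 44--62.

\bibitem{HN}
H.~Neumann,
\textit{Varieties of Groups},
Springer, Berlin, 1967.

\bibitem{Olshanskii}
A.Yu.~Ol'shanskii,
\textit{Geometry of Defining Relations in Groups},
Kluwer, Dordrecht, 1991.

\bibitem{Robinson}
D.J.S.~Robinson,
\textit{A Course in the Theory of Groups}, second edition,
Springer, New York, 1996.

\bibitem{Shmelkin}
A.L.~Shmel'kin,
\textit{Wreath products and varieties of groups},
Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 149--170 (Russian).

\end{thebibliography}
\end{document}
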